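\documentclass[10pt, a4paper, oneside, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Ktop}{K^{\mathrm{top}}_*}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
We study the assembly map of a countable exact group $G$. We construct a unital $G$-$C^*$-algebra $D$ such that, for every coefficient algebra $A$, the $K$-theory of the full crossed product $(A\otimes D^{\otimes n})\rtimes G$ is the right-hand side of the Baum-Connes conjecture for $n=1$ and the left-hand side for $n=\infty$. In particular, the reduced assembly map of an exact group is always a maximal assembly map, also in the presence of property (T). The proof rests on a theorem about arbitrary inclusions of $C^*$-algebras: freely adjoining a completely positive extension does not change $K$-theory. We deduce criteria for the Baum-Connes and Kadison-Kaplansky conjectures for exact groups, but we do not settle these conjectures.
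\end{abstract}

\title[Reduced assembly as maximal assembly]{The reduced assembly map of an exact group\\ is a maximal assembly map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

For a torsion-free group $G$, Atiyah's $L^2$-index theorem \cite{atiyah} shows that the canonical trace is integral on the image of the Baum-Connes assembly map \cite{bch}. Kaad and Proietti gave a topological proof of this fact by means of the Mi\v{s}\v{c}enko bundle \cite{kp}. The Kadison-Kaplansky idempotent conjecture therefore depends only on those classes in $K_0(C^*_r(G))$ which are not indices.

Such classes are now known to exist. Recent preprints construct projections of irrational trace in reduced group $C^*$-algebras \cite{openai:trace,yu}, as well as a torsion-free counterexample to the idempotent conjecture \cite{openai:kk}. These groups are built from expanding graphs. For exact groups, a class which contains all countable linear groups \cite{ghw}, the assembly map is injective \cite{higson} and its surjectivity is open. Ma, Tiwari, and Yu have proved surjectivity, without coefficients, for cocompact lattices in reductive Lie groups \cite{mty}.

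The main difficulty in the exact case comes from the reduced norm. The Dirac-dual Dirac method does not distinguish between the full and the reduced crossed product, and an infinite group with property (T) has a projection in its full $C^*$-algebra which is not an index. Lafforgue overcame this by leaving the category of $C^*$-algebras \cite{laf:ban,laf:hyp}. He also showed that strong property (T) obstructs the known methods for higher rank groups with general coefficients \cite{laf:strong}.

In this paper we show that, for every exact group, the reduced norm can be traded for a coefficient algebra. Let $X$ be a compact space with an amenable action of $G$, and let $D$ be the universal $C^*$-algebra generated by a unital completely positive image of $C(X)$. We prove that
\[
K_*(A\rtimes_r G)\cong K_*\big((A\otimes_{\max} D)\rtimes_{\max} G\big)
\]
for every $G$-$C^*$-algebra $A$, compatibly with the assembly maps (Theorem \ref{t:reduced} below). Replacing $D$ by its infinite tensor power gives the topological side of the conjecture instead (Theorem \ref{t:limit} below). The full, the reduced, and the topological $K$-theory are thus the terms $n=0$, $n=1$, and $n=\infty$ of a single sequence.

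The closest earlier result is Higson's theorem \cite{higson}, which uses the algebra of continuous functions on the probability measures on $X$. This algebra is the abelianization of $D$, and it yields the topological side. That the reduced norm of an exact group is induced from a larger full crossed product is well known; see \cite{bew} for a systematic study. What is new is that the larger algebra can be chosen with the same $K$-theory. Noncommutative simplices were first used in connection with the assembly map by Cuntz \cite{cuntz}, and the universal $C^*$-algebra of an operator system is due to Kirchberg and Wassermann \cite{kw}.

Theorem \ref{t:reduced} follows from a statement which involves no groups (Theorem \ref{t:ucp} below). Its proof combines two known devices. The first is Higman's linearization trick \cite{higman}, which was applied to free constructions by Waldhausen \cite{waldhausen} and to operator algebras by Haagerup and Thorbj\o rnsen \cite{ht}. The second is a separation argument in the style of Effros and Winkler \cite{ew}; related positivity certificates for invertible linear pencils appear in \cite{hkmv}. The resulting homotopies depend non-linearly on the given $K$-theory class. The proof of Theorem \ref{t:limit} uses the asymptotic commutativity of averages over tensor factors, an idea from mean-field theory \cite{rw}.

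Our goal was the Kadison-Kaplansky conjecture for all torsion-free exact groups, and we fall short of it. Corollary \ref{c:kk} shows that it would follow if the inclusion $C_r^*(G)\subseteq D\rtimes_{\max} G$ remained injective on $K_0$ after taking tensor powers. We prove this only for the first power. No new case of either conjecture is claimed.

\section{Preliminaries and main results}

Throughout, $G$ is a countable discrete group and $G$-$C^*$-algebras are separable. The symbol $\otimes$ denotes the \emph{maximal} tensor product. We write $A\rtimes G$ and $A\rtimes_r G$ for the full and the reduced crossed product, $u_g$ for the canonical unitaries, and $q_A\colon A\rtimes G\to A\rtimes_r G$ for the quotient map. The maximal and the reduced assembly map are denoted by
\[
\mu_A\colon \Ktop(G;A)\to K_*(A\rtimes G)\qquad\text{and}\qquad \mu_A^r=(q_A)_*\circ\mu_A .
\]
Both are natural in $A$. We abbreviate ``unital completely positive'' to ``ucp''. We write $\re(x)=(x+x^*)/2$, and $x>0$ means that $x$ is positive and invertible.

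Let us begin with the general construction. Let $B\subseteq C$ be unital $C^*$-algebras with the same unit. A ucp map from $C$ to a unital $C^*$-algebra is called \emph{$B$-multiplicative} if its restriction to $B$ is a $*$-homomorphism.

\begin{definition}
We denote by $U(B,C)$ the universal unital $C^*$-algebra generated by the image of a $B$-multiplicative ucp map $\varphi\colon C\to U(B,C)$. The restriction of $\varphi$ to $B$ is denoted by $\iota$.
\end{definition}

Thus every $B$-multiplicative ucp map on $C$ is the composition of $\varphi$ with a unique unital $*$-homomorphism. The universal algebra exists because ucp maps are contractive. The identity of $C$ is $B$-multiplicative, so $\iota$ is injective, and we regard $B$ as a subalgebra of $U(B,C)$. Since $B$ lies in the multiplicative domain of $\varphi$, see \cite[Proposition 1.5.7]{bo}, we have
\begin{equation}\label{eq:bimod}
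\varphi(bcb')=b\,\varphi(c)\,b',\qquad b,b'\in B,\ c\in C.
\end{equation}

\begin{theoremA}\label{t:ucp}
For every unital inclusion $B\subseteq C$ of $C^*$-algebras, the map
\[
\iota_*\colon K_*(B)\to K_*\big(U(B,C)\big)
\]
is an isomorphism.
\end{theoremA}

If there is a conditional expectation from $C$ onto $B$, this is immediate from the straight-line homotopy between $\varphi$ and the expectation. The content of the theorem is that no expectation is needed.

We now return to groups. An action of $G$ on a compact space $Y$ is \emph{amenable} if there are continuous maps $m_i\colon Y\to\Prob(G)$ with
\[
\lim_{i\to\infty}\ \sup_{y\in Y}\|g\cdot m_i(y)-m_i(gy)\|_1=0,\qquad g\in G.
\]
We use the following published results.
\begin{itemize}
\item[(F1)] The group $G$ is exact if and only if it acts amenably on a non-empty compact metrizable space \cite{ozawa,higson}.
\item[(F2)] Suppose that $G$ acts amenably on a compact metrizable space $Y$, and let $A$ be a $G$-$C^*$-algebra. Then $q_{A\otimes C(Y)}$ is an isomorphism \cite[Theorem 5.3]{claire}, and $\mu_{A\otimes C(Y)}$ is bijective. The latter is Tu's extension \cite{tu} of the Higson-Kasparov theorem \cite{hk}; see \cite{ceo:shapiro} for this formulation.
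\item[(F3)] Suppose that an equivariant $*$-homomorphism $A\to A'$ induces an isomorphism $K_*(A\rtimes F)\to K_*(A'\rtimes F)$ for every finite subgroup $F\subseteq G$. Then it induces an isomorphism $\Ktop(G;A)\to\Ktop(G;A')$ \cite[Theorem 1.5]{ceo:down}.
\end{itemize}

From now on, $G$ is exact and $X$ is a fixed space as in (F1). We put
\[
D=U\big(\cc,C(X)\big)
\]
and denote the universal ucp map by $\theta\colon C(X)\to D$. The algebra $D$ is separable and carries a unique action of $G$ for which $\theta$ is equivariant. Tensor products are given the diagonal action, and $\eta_A\colon A\to A\otimes D$ is the map $a\mapsto a\otimes 1$.

\begin{theoremA}\label{t:reduced}
For every $G$-$C^*$-algebra $A$ there is a unique $*$-homomorphism
\[
\iota_A\colon A\rtimes_r G\to (A\otimes D)\rtimes G
\]
with $\iota_A\circ q_A=\eta_A\rtimes G$. The diagram
\begin{equation}\label{eq:square}
\begin{gathered}
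\xymatrixcolsep{4pc}\xymatrix{
\Ktop(G;A)\ar[r]^-{\mu^r_A}\ar[d]_-{(\eta_A)_*} & K_*(A\rtimes_r G)\ar[d]^-{(\iota_A)_*}\\
\Ktop(G;A\otimes D)\ar[r]^-{\mu_{A\otimes D}} & K_*\big((A\otimes D)\rtimes G\big)}
\end{gathered}
\end{equation}
commutes, and both vertical maps are isomorphisms.
\end{theoremA}

\begin{remark}
Some hypothesis on $G$ is necessary. For any $G$-$C^*$-algebra $D'$, the functor $A\mapsto K_*((A\otimes D')\rtimes G)$ is half exact. The functor $A\mapsto K_*(A\rtimes_r G)$ fails to be half exact for certain groups containing expanders \cite{hls}.
\end{remark}

The construction can be iterated. For $n\geq 0$ we put
\[
K^{(n)}_*(A)=K_*\big((A\otimes D^{\otimes n})\rtimes G\big).
\]
The assembly map and the inclusions $d\mapsto d\otimes 1$ give a sequence
\begin{equation}\label{eq:tower}
\Ktop(G;A)\xrightarrow{\ \mu_A\ }K_*^{(0)}(A)\longrightarrow K_*^{(1)}(A)\longrightarrow K_*^{(2)}(A)\longrightarrow\cdots .
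\end{equation}
Here $K^{(0)}_*(A)=K_*(A\rtimes G)$, while $K^{(1)}_*(A)\cong K_*(A\rtimes_r G)$ by Theorem \ref{t:reduced}.

\begin{theoremA}\label{t:limit}
For every $G$-$C^*$-algebra $A$, the sequence \eqref{eq:tower} induces an isomorphism
\[
\Ktop(G;A)\cong\varinjlim_n K_*^{(n)}(A).
\]
In particular, $K_*(A\rtimes_r G)$ is the direct sum of the image of $\mu^r_A$ and the subgroup of classes which vanish in $K_*^{(n)}(A)$ for some $n\geq 1$.
\end{theoremA}

We record two consequences.

\begin{corollary}\label{c:bc}
For a countable exact group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ satisfies the Baum-Connes conjecture with coefficients;
\item the maximal assembly map $\mu_{A\otimes D}$ is bijective for every $A$;
\item the map $q_{A\otimes D}$ is injective on $K$-theory for every $A$.
\end{enumerate}
\end{corollary}
\begin{proof}
The equivalence of (1) and (2) follows from \eqref{eq:square}. If they hold, then $\mu_{A\otimes D}$ and $\mu^r_{A\otimes D}$ are both bijective, which gives (3).

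Suppose that (3) holds and put $A_n=A\otimes D^{\otimes n}$. The map $K_*^{(n)}(A)\to K_*^{(n+1)}(A)$ equals $(\iota_{A_n})_*\circ(q_{A_n})_*$, so it is injective for $n\geq 1$. The second summand in Theorem \ref{t:limit} is then zero, and $\mu_A^r$ is surjective. It is injective by Theorem \ref{t:limit}.
\end{proof}

Notice that the usual obstruction from property (T) does not apply to (2). If $G$ is an infinite group with property (T), then its Kazhdan projection is mapped to zero in $D\rtimes G$, because the map $C^*(G)\to D\rtimes G$ factors through $C_r^*(G)$.

For the second consequence, we use that the $n$-th tensor power of this map descends to a $*$-homomorphism
\[
\iota^{(n)}\colon C^*_r(G^n)\to (D\rtimes G)^{\otimes n},
\]
as we verify at the end of Section \ref{s:limit}. Theorem \ref{t:reduced} shows that $\iota^{(1)}$ is bijective on $K$-theory. Let $\tau$ be the canonical trace on $C_r^*(G)$.

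\begin{corollary}\label{c:kk}
Let $G$ be a countable torsion-free exact group, and suppose that $\iota^{(n)}$ is injective on $K_0$ for infinitely many $n$. Then $\tau_*(K_0(C^*_r(G)))=\zz$, and the only idempotents in $C_r^*(G)$ are $0$ and $1$.
\end{corollary}

\section{Completely positive extensions --- Proof of Theorem A}

In this section $B\subseteq C$ is a unital inclusion and $U=U(B,C)$. The map $\varphi$ is applied to matrices entrywise. We use repeatedly that an element $x$ with $\re(x)>0$ is invertible.

\subsection{A separation lemma}

The first step shows that the invertibility of a matrix of the form $\varphi(c)$ is always witnessed by a matrix over $B$.

\begin{lemma}\label{l:separation}
Let $c\in M_n(C)$ and suppose that $\varphi(c)$ is invertible in $M_n(U)$. Then there exists $b\in M_n(B)$ such that $\re(b^*c)>0$ in $M_n(C)$.
\end{lemma}
\begin{proof}
Suppose not. In the self-adjoint part of $M_n(C)$, the real subspace
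\[
V=\{\re(b^*c)\mid b\in M_n(B)\}
\]
is then disjoint from the open convex cone of positive invertible elements. By the Hahn-Banach theorem, there is a continuous real functional which vanishes on $V$ and is positive on this cone. After normalization it defines a state $\omega$ on $M_n(C)$ with $\re\omega(b^*c)=0$ for all $b\in M_n(B)$. Replacing $b$ by $ib$, we obtain
\begin{equation}\label{eq:orth}
\omega(b^*c)=0,\qquad b\in M_n(B).
\end{equation}

The GNS representation of $\omega$ is the $n$-fold amplification of a unital representation $\pi\colon C\to\mathcal B(H)$. Let $\xi=(\xi_1,\dots,\xi_n)\in H^n$ be the cyclic unit vector. Let $H_0\subseteq H$ be the closed linear span of the vectors $\pi(b)\xi_i$ with $b\in B$ and $1\leq i\leq n$, and let $p$ be the orthogonal projection onto $H_0$. Since $H_0$ is invariant under $\pi(B)$, the compression
\[
\psi\colon C\to\mathcal B(H_0),\qquad \psi(x)=p\,\pi(x)|_{H_0},
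\]
is a $B$-multiplicative ucp map. Hence $\psi(c)$ is the image of $\varphi(c)$ under a unital $*$-homomorphism, and it is therefore invertible on $H_0^n$.

On the other hand, $H_0^n$ is the closure of $\pi(M_n(B))\xi$. In particular it contains $\xi$, and \eqref{eq:orth} says that it is orthogonal to $\pi(c)\xi$. Thus $\psi(c)\xi=0$, which is a contradiction.
\end{proof}

\subsection{Linearization}

Let $Z$ be a compact metrizable space and let $Z_0\subseteq Z$ be a closed, possibly empty, subset. The homotopies below are homotopies of continuous maps from $Z$ to invertible matrices over $U$, and they are constant on $Z_0$.

\begin{lemma}\label{l:linear}
Let $w\colon Z\to\GL_n(U)$ be a continuous map with $w(Z_0)\subseteq\GL_n(B)$. Then there are an integer $N\geq n$ and a continuous map $c\colon Z\to M_N(C)$ such that
\begin{enumerate}
\item $c(z)=w(z)\oplus 1_{N-n}$ for all $z\in Z_0$;
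\item $\varphi(c(z))$ is invertible for all $z\in Z$;
\item $\varphi\circ c$ is homotopic to $w\oplus 1_{N-n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $w|_{Z_0}$ to a continuous map $v\colon Z\to M_n(B)$. Then $w-v$ belongs to $C_0(Z\setminus Z_0,M_n(U))$. By a \emph{monomial of length $k\geq 1$} we mean a function
\[
z\mapsto\varphi(c_1(z))\cdots\varphi(c_k(z)),\qquad c_1,\dots,c_k\in C_0(Z\setminus Z_0,M_n(C)).
\]
The set $\varphi(C)$ is self-adjoint, contains the unit, and generates $U$. Moreover, every element of $C_0(Z\setminus Z_0)$ is a product of $k$ such elements. Finite sums of monomials are therefore dense in $C_0(Z\setminus Z_0,M_n(U))$. After a small linear homotopy, we may assume that $w-v$ is a finite sum of monomials, of lengths $k_1,\dots,k_l$ say.

We argue by induction on $e=\sum_j(k_j-1)$, for all matrix sizes at once. If $e=0$, then $w=\varphi\circ c$, where $c-v\in C_0(Z\setminus Z_0,M_n(C))$, and we are done.

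If $e>0$, choose a monomial of length $k\geq2$ and write it as $rs$, with $r$ of length $1$ and $s$ of length $k-1$. For $t\in[0,1]$ consider
\[
w_t=\begin{pmatrix}1&-tr\\0&1\end{pmatrix}
\begin{pmatrix}w&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\ts&1\end{pmatrix}
=\begin{pmatrix}w-t^2rs&-tr\\ ts&1\end{pmatrix}.
\]
These matrices are invertible, and $w_t=w\oplus1_n$ on $Z_0$ because $r$ and $s$ vanish there. A monomial placed in any block of a $2\times2$ block matrix is again a monomial of the same length. Hence $w_1-(v\oplus1_n)$ is a sum of monomials in which the one of length $k$ has been replaced by two, of lengths $1$ and $k-1$. This lowers $e$ by one, and the induction hypothesis applies to $w_1$.
\end{proof}

\subsection{Deformation into the subalgebra}

We now combine the two lemmas.

\begin{proposition}\label{p:deform}
Let $w\colon Z\to\GL_n(U)$ be a continuous map with $w(Z_0)\subseteq\GL_n(B)$. Then, for some $N\geq n$, the map $w\oplus1_{N-n}$ is homotopic relative to $Z_0$ to a map with values in $\GL_N(B)$.
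\end{proposition}
\begin{proof}
Let $c\colon Z\to M_N(C)$ be given by Lemma \ref{l:linear}. We first construct a continuous map $b\colon Z\to M_N(B)$ such that
\begin{equation}\label{eq:cert}
b|_{Z_0}=c|_{Z_0}\qquad\text{and}\qquad\re\big(b(z)^*c(z)\big)>0\quad\text{for all }z\in Z.
\end{equation}
Extend $c|_{Z_0}$ to a continuous map $b_0\colon Z\to M_N(B)$. On $Z_0$ we have $b_0^*c=c^*c>0$, so $\re(b_0^*c)>0$ on an open neighborhood of $Z_0$. For each $z\notin Z_0$, Lemma \ref{l:separation} gives a matrix $b_z\in M_N(B)$ such that $\re(b_z^*c)>0$ on an open neighborhood of $z$, which we choose disjoint from $Z_0$. The inequality in \eqref{eq:cert} is preserved under convex combinations in $b(z)$. A finite partition of unity subordinate to these neighborhoods thus produces $b$.

By \eqref{eq:bimod} and the complete positivity of $\varphi$, we have
\[
\re\big(b^*\varphi(c)\big)=\varphi\big(\re(b^*c)\big)>0
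\]
at every point of $Z$. So $b^*\varphi(c)$ is invertible. Since $\varphi(c)$ is invertible, $b$ is invertible in $M_N(U)$, and hence in the unital $C^*$-subalgebra $M_N(B)$.

Finally, put $h_t=(1-t)\varphi(c)+tb$ for $t\in[0,1]$. Then
\[
\re(b^*h_t)=(1-t)\re\big(b^*\varphi(c)\big)+t\,b^*b>0,
\]
so $h_t$ is invertible. This homotopy joins $\varphi\circ c$ to $b$ and is constant on $Z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ucp}]
Recall that $K_1=\varinjlim_n\pi_0(\GL_n)$ and, by Bott periodicity, that $K_0\cong\varinjlim_n\pi_1(\GL_n)$, naturally for unital $*$-homomorphisms. We apply Proposition \ref{p:deform} to $Z=[0,1]^k$, with $Z_0$ its boundary. The case $k=0$ shows that $\iota_*$ is surjective on $K_1$. The case $k=1$ shows that it is injective on $K_1$ and surjective on $K_0$. The case $k=2$ shows that it is injective on $K_0$.
\end{proof}

\section{Reduced crossed products --- Proof of Theorem B}

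We are going to identify $(A\otimes D)\rtimes G$ with an algebra of the form $U(B,C)$. We start by recalling a standard fact.

\begin{lemma}\label{l:cp}
An equivariant ucp map $\psi\colon E\to E'$ between unital $G$-$C^*$-algebras induces a ucp map $E\rtimes G\to E'\rtimes G$, given by $xu_g\mapsto\psi(x)u_g$.
\end{lemma}
\begin{proof}
Represent $E'\rtimes G$ faithfully and unitally on a Hilbert space $H$, and let $E\otimes_\psi H$ be the Stinespring space of $\psi$. By equivariance, the formula $x\otimes\xi\mapsto g(x)\otimes u_g\xi$ defines a unitary representation of $G$ on this space. Together with left multiplication by $E$ it forms a covariant pair. The required map is the compression of the integrated form by the isometry $\xi\mapsto1\otimes\xi$.
\end{proof}

\begin{proposition}\label{p:identify}
Let $A$ be a unital $G$-$C^*$-algebra, and consider the inclusion
\[
B=A\rtimes_r G\ \subseteq\ C=\big(A\otimes C(X)\big)\rtimes_r G.
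\]
There is an isomorphism $U(B,C)\cong(A\otimes D)\rtimes G$ such that
\[
\varphi\big((a\otimes f)u_g\big)\mapsto\big(a\otimes\theta(f)\big)u_g,\qquad a\in A,\ f\in C(X),\ g\in G.
\]
\end{proposition}
\begin{proof}
The map $\id\otimes\theta\colon A\otimes C(X)\to A\otimes D$ is equivariant and ucp, see \cite[Theorem 3.5.3]{bo}. By (F2), the algebra $C$ is also the full crossed product. Lemma \ref{l:cp} therefore gives a ucp map
\[
\Psi\colon C\to(A\otimes D)\rtimes G,\qquad \Psi\big((a\otimes f)u_g\big)=\big(a\otimes\theta(f)\big)u_g.
\]
It is multiplicative on $C_c(G,A)$, hence on $B$. It thus induces a $*$-homomorphism $\Phi\colon U(B,C)\to(A\otimes D)\rtimes G$ with $\Phi\circ\varphi=\Psi$.

Conversely, the restriction of $\varphi$ to $C(X)$ is ucp, so there is a unital $*$-homomorphism $\sigma\colon D\to U(B,C)$ with $\sigma(\theta(f))=\varphi(f)$. By \eqref{eq:bimod} we have
\[
a\,\varphi(f)=\varphi(a\otimes f)=\varphi(f)\,a\qquad\text{and}\qquad u_g\,\varphi(f)\,u_g^*=\varphi(g(f)).
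\]
Since $\theta(C(X))$ generates $D$, the image of $\sigma$ commutes with $A$, and $\sigma$ is covariant. The universal properties of the maximal tensor product and the full crossed product now give a $*$-homomorphism $(A\otimes D)\rtimes G\to U(B,C)$. It sends $(a\otimes\theta(f))u_g$ to $a\varphi(f)u_g=\varphi((a\otimes f)u_g)$. This map and $\Phi$ are inverse to each other on generators, which proves the proposition.
\end{proof}

The next lemma deals with the topological side. Let $P=\Prob(X)$ be the compact convex metrizable space of probability measures on $X$.

\begin{lemma}\label{l:top}
For every $G$-$C^*$-algebra $A$ and every $n\geq1$, the inclusions $A\to A\otimes D^{\otimes n}$ and $A\to A\otimes C(P^n)$ induce isomorphisms on $\Ktop(G;-)$.
\end{lemma}
\begin{proof}
Let $F\subseteq G$ be a finite subgroup and choose an $F$-invariant measure $\nu\in P$. The ucp maps
\[
f\mapsto(1-t)\theta(f)+t\,\nu(f)1,\qquad t\in[0,1],
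\]
induce a pointwise continuous path of $F$-equivariant unital endomorphisms of $D$. It starts at the identity and ends at a map with values in $\cc1$. Hence $\cc\to D$ is an $F$-equivariant homotopy equivalence. The linear contraction of $P$ to $\nu$ shows the same for $\cc\to C(P)$. Such equivalences are preserved by tensor products, so the lemma follows from (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reduced}]
The map $\iota_A$ is unique because $q_A$ is surjective. If $A$ is unital, we let $\iota_A$ be the composition of $\iota\colon B\to U(B,C)$ with the isomorphism of Proposition \ref{p:identify}. It sends $au_g$ to $(a\otimes1)u_g$, and it is bijective on $K$-theory by Theorem \ref{t:ucp}.

For general $A$, consider the equivariantly split extension $0\to A\to A^+\to\cc\to0$. Both $-\rtimes_r G$ and $(-\otimes D)\rtimes G$ take it to a split extension. The maps $\iota_{A^+}$ and $\iota_\cc$ commute with the quotient maps, so $\iota_{A^+}$ restricts to the required map $\iota_A$. It is bijective on $K$-theory by the five lemma.

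The left vertical map in \eqref{eq:square} is bijective by Lemma \ref{l:top}. Finally, naturality of the maximal assembly map gives
\[
(\iota_A)_*\circ\mu^r_A=(\eta_A\rtimes G)_*\circ\mu_A=\mu_{A\otimes D}\circ(\eta_A)_* .\qedhere
\]
\end{proof}

\section{Averaging over tensor factors --- Proof of Theorem C}\label{s:limit}

Fix a $G$-$C^*$-algebra $A$ and an integer $n\geq1$. We write $\theta_i$ for the copy of $\theta$ with values in the $i$-th factor of a tensor power of $D$.

The characters of $D$ correspond to the states of $C(X)$, that is, to the points of $P$. The abelianization of $D^{\otimes n}$ is therefore the equivariant surjection
\[
\varepsilon_n\colon D^{\otimes n}\to C(P^n),\qquad\varepsilon_n(\theta_i(f))(\nu_1,\dots,\nu_n)=\nu_i(f).
\]
Its kernel $J_n$ is the closed ideal generated by the commutators $[\theta_i(f),\theta_i(f')]$, where $f,f'\in C(X)$ and $1\leq i\leq n$. Consider the maps
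\[
\Ktop(G;A)\xrightarrow{\ \alpha_n\ }K_*^{(n)}(A)\xrightarrow{\ \beta_n\ }K_*\big((A\otimes C(P^n))\rtimes G\big),
\]
where $\alpha_n$ comes from \eqref{eq:tower} and $\beta_n$ is induced by $\varepsilon_n$. The following lemma is Higson's argument from \cite{higson}.

\begin{lemma}\label{l:split}
The composition $\beta_n\circ\alpha_n$ is bijective. In particular, $\alpha_n$ is injective and $K_*^{(n)}(A)=\mathrm{im}(\alpha_n)\oplus\ker(\beta_n)$.
\end{lemma}
\begin{proof}
Suppose that the maps $m_i\colon X\to\Prob(G)$ witness the amenability of the action on $X$. Then the maps
\[
(\nu_1,\dots,\nu_n)\mapsto\int_Xm_i\,d\nu_1
\]
witness the amenability of the action on $P^n$. By naturality, $\beta_n\circ\alpha_n$ is the map $\Ktop(G;A)\to\Ktop(G;A\otimes C(P^n))$ followed by $\mu_{A\otimes C(P^n)}$. These two maps are bijective by Lemma \ref{l:top} and (F2).
\end{proof}

It remains to see that the second summand disappears further along the sequence.

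\begin{proposition}\label{p:die}
Every $x\in\ker(\beta_n)$ is mapped to zero in $K_*^{(m)}(A)$ for some $m\geq n$.
\end{proposition}
\begin{proof}
For $N\geq1$ and $1\leq i\leq n$, define the equivariant ucp map
\[
\theta_{i,N}=\frac1N\sum_{k=0}^{N-1}\theta_{i+kn}\colon C(X)\to D^{\otimes nN}.
\]
For different values of $i$, the ucp maps $(1-t)\theta_i+t\,\theta_{i,N}$ involve disjoint sets of tensor factors, so their images commute. They therefore define a pointwise continuous path, indexed by $t\in[0,1]$, of equivariant unital $*$-homomorphisms $D^{\otimes n}\to D^{\otimes nN}$. This path starts at the standard inclusion, and we denote its endpoint by $\rho_N$. By homotopy invariance, the map $K^{(n)}_*(A)\to K_*^{(nN)}(A)$ from \eqref{eq:tower} is induced by
\[
R_N=(\id_A\otimes\rho_N)\rtimes G.
\]

Since distinct tensor factors commute, we have
\[
\big\|\rho_N\big([\theta_i(f),\theta_i(f')]\big)\big\|
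=\frac1{N^2}\Big\|\sum_{k=0}^{N-1}[\theta_{i+kn}(f),\theta_{i+kn}(f')]\Big\|
\leq\frac{2\|f\|\,\|f'\|}{N}.
\]
The elements $d\in D^{\otimes n}$ with $\|\rho_N(d)\|\to0$ form a closed ideal, and this ideal thus contains $J_n$.

The maximal tensor product and the full crossed product are exact functors. Hence the kernel of $(\id_A\otimes\varepsilon_n)\rtimes G$ is the ideal $I=(A\otimes J_n)\rtimes G$, which is the closed linear span of the elements $(a\otimes d)u_g$ with $d\in J_n$. The maps $R_N$ are contractive, so
\begin{equation}\label{eq:small}
\lim_{N\to\infty}\|R_N(y)\|=0,\qquad y\in I.
\end{equation}

By the six-term exact sequence, $x$ is the image of a class in $K_*(I)$. In odd degree, this class is represented by a unitary $1+y$ with $y\in M_l(I)$. By \eqref{eq:small} we have $\|R_N(y)\|<1$ for large $N$, and then $1+R_N(y)$ is homotopic to $1$. In even degree, the class has the form $[p+y]-[p]$, where $p\in M_l(\cc)$ and $p+y$ are projections and $y\in M_l(I)$. For large $N$, the projections $p+R_N(y)$ and $p$ are at distance less than $1$, hence equivalent. In both cases $(R_N)_*(x)=0$.
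\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit}]
By Lemma \ref{l:split}, each $\alpha_n$ is injective, and hence so is the map to the direct limit. By the same lemma, every class in $K^{(n)}_*(A)$ is the sum of a class in the image of $\alpha_n$ and a class in $\ker(\beta_n)$. The latter vanishes in the limit by Proposition \ref{p:die}, which proves surjectivity.

For the last assertion, Theorem \ref{t:reduced} identifies $\alpha_1$ with $\mu_A^r$. The composition of $\alpha_1$ with the map to the limit is bijective, so the kernel of the map to the limit is a complement to the image of $\alpha_1$.
\end{proof}

We finish with the application to idempotents. By the universal properties, we have $(D\rtimes G)^{\otimes n}\cong D^{\otimes n}\rtimes G^n$. The group $G^n$ acts amenably on $X^n$, and $\theta^{\otimes n}\colon C(X^n)\to D^{\otimes n}$ is a $G^n$-equivariant ucp map. By (F2) and Lemma \ref{l:cp}, it induces a ucp map
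\[
C(X^n)\rtimes_r G^n\to D^{\otimes n}\rtimes G^n
\]
which preserves the canonical unitaries. Its restriction to $C_r^*(G^n)$ is the $*$-homomorphism $\iota^{(n)}$.

\begin{proof}[Proof of Corollary \ref{c:kk}]
Let $x\in K_0(C_r^*(G))$. By Theorem \ref{t:limit} we can write $x=\mu^r_\cc(z)+x'$, where $x'$ vanishes in $K_0(D^{\otimes n}\rtimes G)$ for all large $n$. Choose such an $n$ for which $\iota^{(n)}$ is injective on $K_0$. The diagonal embedding $G\to G^n$ induces the vertical maps in the diagram
\[
\xymatrixcolsep{4pc}\xymatrix{
C_r^*(G)\ar[r]\ar[d]_-{\Delta} & D^{\otimes n}\rtimes G\ar[d]\\
C_r^*(G^n)\ar[r]^-{\iota^{(n)}} & D^{\otimes n}\rtimes G^n .}
\]
It commutes, as one checks on the unitaries $u_g$. Hence $\Delta_*(x')=0$. Since $\Delta$ preserves the canonical traces, we get $\tau_*(x')=0$.

By the $L^2$-index theorem, in the form proved in \cite{kp}, the trace $\tau_*$ takes integer values on the image of $\mu_\cc^r$ when $G$ is torsion-free. Thus $\tau_*(x)\in\zz$, and the value $1$ is attained at the unit. Finally, every idempotent in $C_r^*(G)$ is similar to a projection. This projection has trace $0$ or $1$, and it equals $0$ or $1$ because $\tau$ is faithful.
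\end{proof}

\end{document}
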